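\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}

\begin{document}

\title[Gauss reduction and effective finiteness theorems]{Gauss reduction and effective finiteness theorems on Riemann surfaces of second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finiteness theorems, Riemann surfaces of second kind, torus bundles, extremal length, reduction theory}
\subjclass[2020]{Primary 32G13; Secondary 30F35, 11E16}

\begin{abstract}
J\"oricke bounded the number of homotopy classes of irreducible holomorphic mappings from a finite open Riemann surface to the twice punctured plane, and the number of isotopy classes of irreducible holomorphic torus bundles over it, in terms of extremal lengths. We give a short proof of these theorems. The Schwarz--Pick lemma bounds the traces of the monodromy matrices, and Gauss reduction, applied to all the matrices at once, bounds their entries. The argument is the same for all topological types of the surface. It gives smaller bounds, which involve only loops of word length at most two.
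\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:1}

The model for the results of this paper is a classical theorem of de Franchis \cite{Fr}.

\medskip
\noindent{\bf Theorem A (de Franchis).} {\it A closed connected Riemann surface has only finitely many non-constant holomorphic mappings to a given closed Riemann surface of genus greater than one.}
\medskip

Its counterpart for holomorphic families of curves over a closed or punctured base is the Geometric Shafarevich Conjecture, proved by Parshin \cite{Pa} and Arakelov \cite{Ar} (see also \cite{IS} and the survey \cite{Mc}). If the base is of second kind, that is, if one of its holes is a disc, holomorphic objects can be deformed, and one counts their homotopy or isotopy classes instead. Effective bounds for these counts were found by J\"oricke \cite{Jo1}. We recall their setting.

Throughout, $X$ is a connected open Riemann surface of genus $g\geq0$ with $m+1\geq1$ holes, each a point or a disc. Its fundamental group is free of rank
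\[
n=2g+m .
\]
We identify it with the deck group of the universal covering $\tilde X$ and fix a free basis $e_1,\dots,e_n$. In \cite{Jo1} the basis comes from a standard bouquet of circles, but here any basis will do. For $e\neq1$ the quotient $\tilde X/\langle e\rangle$ is conformally an annulus $\{r<|z|<R\}$ with $0\le r<R\le\infty$. Its extremal length is $\lambda(e)=2\pi/\log(R/r)$.

\begin{defn}
$\lambda_l=\lambda_l(X)$ is the maximum of $\lambda(e)$ over the primitive elements $e\in\pi_1(X)$ of word length at most $l$ in the chosen basis. (For $n=0$ we put $\lambda_l=0$.)
\end{defn}

The numbers $\lambda_l$ are non-decreasing in $l$. We shall use only the elements $e_j$ and $e_je_k^{\pm1}$, $j\neq k$. They are primitive, since each belongs to a free basis.

Put $Y=\mathbb{P}^1\setminus\{-1,1,\infty\}$. A mapping $X\to Y$ is \emph{reducible} if it can be deformed into a punctured disc around one of the three punctures, and \emph{irreducible} otherwise. The terminology for bundles is explained in Section~\ref{sec:4}.

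\medskip
\noindent{\bf Theorem B (J\"oricke \cite[Theorems 1--3]{Jo1}).} {\it
\begin{enumerate}
\item Irreducible holomorphic mappings $X\to Y$ lie in at most $3\big(\frac32\exp(24\pi\lambda_7)\big)^{n}$ homotopy classes. Here $\lambda_3$ can take the place of $\lambda_7$ for a torus with a hole, and $\lambda_4$ can for a planar domain.
\item Irreducible holomorphic $(1,1)$-bundles over $X$ lie in at most $\big(2\cdot15^6\exp(36\pi\lambda_{10})\big)^{n}$ isotopy classes.
\item Irreducible holomorphic $(0,3)$-bundles over $X$ with a holomorphic section lie in at most $\big(15\exp(6\pi\lambda_{10})\big)^{6n}$ isotopy classes.
\end{enumerate}}
\medskip

We prove the following two theorems, in which
\begin{equation}\label{eq:T}
T=2\cosh\Big(\frac{\pi}{2}\lambda_2(X)\Big).
\end{equation}

\begin{thm}\label{thm1}
The number of homotopy classes of irreducible holomorphic mappings $X\to Y$ is at most
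\[
\exp(4\pi\lambda_2)^{2g+m}.
\]
Moreover, this number is at most $6\,(4T)^{3n}$, and it is zero if $T<6$.
\end{thm}

\begin{thm}\label{thm2}
The number of isotopy classes of irreducible holomorphic $(1,1)$-bundles over $X$ is at most
\[
(4T)^{3n}\leq\big(512\exp(\tfrac32\pi\lambda_2)\big)^{2g+m}.
\]
The same bound holds for irreducible holomorphic $(0,3)$-bundles with a holomorphic section.
\end{thm}

Since $\lambda_2\leq\lambda_l$ for $l\geq2$, and $512<15^6$, these theorems contain every assertion of Theorem~B.

The proof of Theorem B in \cite{Jo1} (see also the monograph \cite{Jo2}) studies the curves on which the mapping takes real values. It treats separately tori with a hole, planar domains and, by means of coverings, general surfaces. It also relies on earlier estimates for the extremal length of words with totally real boundary values and on a count of such words \cite{Jo3}. None of this is needed here. We regard the monodromies as integer matrices, bound their traces by the Schwarz--Pick lemma (Lemma~\ref{lem1}), and conjugate them to matrices with small entries (Proposition~\ref{prop1}).

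Both steps have predecessors. Bounding monodromy by the Schwarz lemma is a standard device \cite{IS,Mc}. Deligne \cite{De} combined it with the integrality of traces to prove his finiteness theorem for monodromy representations, and we follow that strategy. Lemma~\ref{lem1} is classical; for $3$-braids it also follows from J\"oricke's relation between conformal module and entropy \cite{Jo2}.

The closest relative of Proposition~\ref{prop1} is a criterion of Avila, Bochi and Yoccoz \cite[Theorem A.1]{ABY}: finitely many matrices in $\SL(\mathbb R)$ can be conjugated into a fixed compact set if their traces and the traces of their pairwise products are bounded. Breuillard and Fujiwara \cite{BF} prove a related inequality for hyperbolic spaces. For counting we need a conjugation in $\SL(\mathbb Z)$ and explicit constants. We obtain both by adapting Gauss's reduction of a binary quadratic form to several forms. The invariants in \eqref{eq:gram} below are the discriminants and codiscriminants that occur in the study of pairs of forms \cite{HW,Bi}. No result mentioned in these two paragraphs is assumed in the proofs.

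\section{Preliminaries on mappings, extremal length, and traces}\label{sec:2}

If $n=0$, all mappings and bundles are reducible. So we assume $n\geq1$ from now on.

\smallskip
\noindent{\bf Mappings and monodromies.} Let $\mathbb H$ be the upper half-plane, let $\Gamma(2)\subset\SL(\mathbb Z)$ be the kernel of reduction modulo $2$, a normal subgroup of index $6$, and put $\Gamma=\Gamma(2)/\{\pm I\}$. We use two textbook facts.

\begin{itemize}
\item[(F1)] The surface $X$ is homotopy equivalent to a bouquet of circles. Hence free homotopy classes of mappings from $X$ to a connected surface $Z$ correspond bijectively to conjugacy classes of homomorphisms $\pi_1(X)\to\pi_1(Z)$ (see \cite{Ha}).
\item[(F2)] The modular function identifies $Y$ with $\mathbb H/\Gamma$, and $\pi_1(Y)$ with $\Gamma$. The stabilizer in $\Gamma$ of a point of $\mathbb Q\cup\{\infty\}$ is generated by a conjugate of a small loop around a puncture (see \cite[Chapter 7]{Ah}).
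\end{itemize}

A holomorphic mapping $f:X\to Y$ therefore lifts to a holomorphic mapping $\varphi:\tilde X\to\mathbb H$ with
\begin{equation}\label{eq:equiv}
\varphi\circ e=\rho(e)\circ\varphi,\qquad e\in\pi_1(X),
\end{equation}
where $\rho:\pi_1(X)\to\Gamma$ is the monodromy homomorphism of $f$.

\smallskip
\noindent{\bf Extremal length and traces.} The next lemma is the only analytic estimate in the paper. Hyperbolic metrics have curvature $-1$.

\begin{lemm}\label{lem1}
Let $\varphi:\tilde X\to\mathbb H$ be holomorphic, and suppose that $\varphi\circ e=A\circ\varphi$ for some $e\in\pi_1(X)\setminus\{1\}$ and $A\in\SL(\mathbb R)$. Then $|\tr A|\leq2\cosh\big(\frac\pi2\lambda(e)\big)$.
\end{lemm}

\begin{proof}
The logarithm on the annulus $\tilde X/\langle e\rangle$ identifies $\tilde X$ with a horizontal strip of height $1/\lambda(e)$, on which $e$ acts by $w\mapsto w+1$. (If $\lambda(e)=0$, the strip is a half-plane or the plane.) Let $\lambda>\lambda(e)$ and take a horizontal substrip of height $1/\lambda$. In the hyperbolic metric of the substrip, two points $w$ and $w+1$ of its middle line have distance $\pi\lambda$. By the Schwarz--Pick lemma, $A$ moves the point $\varphi(w)$ by a distance $\delta\leq\pi\lambda$.

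Conjugating in $\SL(\mathbb R)$, we may assume that $\varphi(w)=i$. The entries of $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ then satisfy $a^2+b^2+c^2+d^2=2\cosh\delta$, so
\[
(a+d)^2\leq(a+d)^2+(b-c)^2=2\cosh\delta+2=4\cosh^2(\delta/2).
\]
Now let $\lambda$ decrease to $\lambda(e)$.
\end{proof}

\noindent{\bf Tuples of matrices.} We call a tuple $(A_1,\dots,A_n)$ of elements of $\SL(\mathbb Z)$ \emph{irreducible} if the $A_j$ have no common fixed point in $\mathbb Q\cup\{\infty\}$. We call it \emph{$T$-bounded} if
\[
|\tr A_j|\leq T\quad\text{and}\quad|\tr(A_jA_k^{\pm1})|\leq T\qquad\text{for all $j$ and all $k\neq j$}.
\]
Both properties are preserved by changes of sign and by simultaneous conjugation in $\SL(\mathbb Z)$. We always write $A_j=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)$. In an irreducible tuple some $c_j$ is non-zero, since otherwise $\infty$ would be a common fixed point.

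\begin{lemm}\label{lem2}
If $\Gamma(2)$ contains an irreducible $T$-bounded tuple, then $T\geq6$.
\end{lemm}

\begin{proof}
In $\Gamma(2)$ we have $ad=1+bc\equiv1\pmod 4$, so all traces are congruent to $2$ modulo $4$. Thus we are done unless each $A_j$ has trace $\pm2$. In that case change signs so that each has trace $2$. Some $A_k$ differs from $I$, and after a conjugation in $\SL(\mathbb Z)$ it equals $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\neq0$. Choose $j$ with $c_j\neq0$. Then $j\neq k$ and $\tr(A_jA_k^{\pm1})=2\pm bc_j$. As $b$ and $c_j$ are even, one of these two traces is at least $6$.
\end{proof}

\section{Holomorphic mappings into the twice punctured plane}\label{sec:3}

Both theorems rest on the following proposition.

\begin{prop}\label{prop1}
For each real $T\geq2$ there is a set $\mathcal S_T\subset\SL(\mathbb Z)$ of at most $(4T)^3$ matrices such that every irreducible $T$-bounded tuple is simultaneously conjugate in $\SL(\mathbb Z)$ to a tuple of elements of $\mathcal S_T$.
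\end{prop}

We first show how it yields Theorem~\ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f:X\to Y$ be an irreducible holomorphic mapping with monodromy $\rho$, and choose matrices $A_j\in\Gamma(2)$ representing the $\rho(e_j)$. By \eqref{eq:equiv} and Lemma~\ref{lem1} the tuple $(A_j)$ is $T$-bounded, with $T$ as in \eqref{eq:T}. It is also irreducible. Indeed, if the $A_j$ had a common fixed point in $\mathbb Q\cup\{\infty\}$, then by (F2) a conjugate of $\rho$ would factor through the fundamental group of a punctured disc around a puncture, and by (F1) $f$ would be reducible. Lemma~\ref{lem2} now shows that no such $f$ exists if $T<6$.

By Proposition~\ref{prop1} we have $A_j=GB_jG^{-1}$ with $G\in\SL(\mathbb Z)$ and $B_j\in\mathcal S_T$. The conjugacy class of $\rho$ in $\Gamma$ is determined by the $B_j$ and the coset $\Gamma(2)G$. There are six cosets, so by (F1) there are at most $6(4T)^{3n}$ homotopy classes.

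Finally, suppose $T\geq6$ and put $E=\exp(\frac\pi2\lambda_2)$. From $T\leq E+1$ we get $E\geq5$, hence $6\leq E^2$ and $4T\leq 4E+4\leq E^2$. Therefore
\[
6(4T)^{3n}\leq E^{6n+2}\leq E^{8n}=\exp(4\pi\lambda_2)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
{\bf 1. Normalization.} Among all conjugates of the tuple choose one for which the positive integer
\[
c=\max_j|c_j|
\]
is smallest, and renumber so that $|c_1|=c$. For real $x$ put $U_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{eq:shift}
U_x^{-1}A_jU_x=
\begin{pmatrix}a_j-c_jx&\;b_j+(a_j-d_j)x-c_jx^2\\ c_j&d_j+c_jx\end{pmatrix}.
\end{equation}
The entries $c_j$ do not change. Hence, after such a conjugation with an integer $x$, we may assume in addition that $|a_1-d_1|\leq c$.

\smallskip
\noindent{\bf 2. The entries in terms of $c$.} Now take $x=(a_1-d_1)/(2c_1)$, so that $|x|\leq\frac12$. Let $u_j$ be the first diagonal entry of \eqref{eq:shift} minus the second, and let $v_j$ be its upper right entry. Then $u_1=0$ and
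\begin{equation}\label{eq:back}
a_j-d_j=u_j+2c_jx,\qquad b_j=v_j-u_jx-c_jx^2 .
\end{equation}
Computing traces with the matrices \eqref{eq:shift} gives
\begin{equation}\label{eq:gram}
\tr(A_jA_k)-\tr(A_jA_k^{-1})=u_ju_k+2c_jv_k+2c_kv_j .
\end{equation}
For $j\neq k$ the left side has modulus at most $2T$, and for $j=k$ it equals $(\tr A_j)^2-4$. Since $T\geq2$, its modulus is at most $T^2$ in both cases. Applying this to the pairs of indices $(1,1)$, $(j,1)$ and $(j,j)$ in turn, we get
\[
4c|v_1|\leq T^2,\qquad
2c|v_j|\leq T^2+2c|v_1|\leq\tfrac32T^2,\qquad
u_j^2\leq T^2+4c|v_j|\leq4T^2 .
\]
By \eqref{eq:back}, for all $j$,
\begin{equation}\label{eq:entries}
|a_j-d_j|\leq2T+c,\qquad|b_j|\leq\frac{3T^2}{4c}+T+\frac c4 .
\end{equation}

\smallskip
\noindent{\bf 3. The bound for $c$.} Conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ puts $-b_j$ in the lower left corner. So $c\leq\max_j|b_j|$, by the minimality of $c$. If $c\geq2T$, then \eqref{eq:entries} would give $|b_j|\leq\frac3{16}c+\frac12c+\frac14c<c$ for all $j$. Hence $c<2T$.

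\smallskip
\noindent{\bf 4. Counting.} From $1\leq c<2T$ and \eqref{eq:entries} we obtain $|a_j-d_j|\leq4T$ and $|b_j|\leq\frac34T^2+\frac32T$. Since $|a_j+d_j|\leq T$ and $T\geq2$, each $A_j$ lies in
\[
\mathcal S_T=\Big\{\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\SL(\mathbb Z):\
|r|<2T,\ \ |p|\leq\tfrac52T,\ \ |p+s|\leq T,\ \ |q|\leq\tfrac32T^2\Big\}.
\]
A matrix with $r\neq0$ is determined by $r$, $p$ and $p+s$. So $\mathcal S_T$ contains at most $4T(5T+1)(2T+1)\leq55T^3$ such matrices. If $r=0$, then $p=s=\pm1$, which leaves at most $2(3T^2+1)\leq4T^3$ matrices. The total is less than $(4T)^3$.
\end{proof}

\section{Bundles over Riemann surfaces}\label{sec:4}

A holomorphic \emph{$(1,1)$-bundle} over $X$ is a proper holomorphic submersion onto $X$ whose fibers are tori, together with a holomorphic section, which marks a point in each fiber. In a holomorphic \emph{$(0,3)$-bundle with a holomorphic section} the fibers are spheres with four distinct marked points. Locally these points depend holomorphically on the base point, and one of them is given by a specified global section.

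Two bundles are \emph{isotopic} if they are joined by a smooth family of smooth bundles of the same kind. A bundle is \emph{reducible} if all its monodromy mapping classes preserve, up to isotopy, one non-empty system of disjoint, pairwise non-isotopic, essential simple closed curves in the fiber. Here a curve is essential if it avoids the marked points and bounds no disc containing at most one of them.

We need three more standard facts. For the first two see \cite{FM}, and for the third see \cite{Ko}.

\begin{itemize}
\item[(F3)] The isotopy class of a bundle over $X$ is determined by the conjugacy class of its monodromy homomorphism into the group of mapping classes of the marked fiber that fix the point of the section. (Over a bouquet of circles a bundle is a union of mapping tori.)
\item[(F4)] For the torus, the action on first homology identifies this group with $\SL(\mathbb Z)$. For the sphere, the action up to sign on the first homology of the double covering branched at the four points identifies it with $\PSL(\mathbb Z)$. In both cases the isotopy classes of essential simple closed curves correspond equivariantly to the lines in the rational first homology of the torus.
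\item[(F5)] In a holomorphic family of tori, let $\alpha,\beta$ be a locally constant basis of the first integral homology of the fibers. Then the period ratio $\int_\alpha\omega\big/\int_\beta\omega$ of a non-zero holomorphic $1$-form $\omega$ on the fiber is a holomorphic function on the base with non-real values.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm2}]
Pull an irreducible holomorphic $(1,1)$-bundle back to $\tilde X$. There we can choose a locally constant basis $\alpha(w),\beta(w)$ of the first homology of the fibers, ordered so that the period ratio $\varphi$ takes values in $\mathbb H$. By (F5), $\varphi$ is holomorphic. The fibers over $w$ and $e(w)$ are the same torus, and the two bases have the same orientation. Hence
\[
\binom{\alpha(e(w))}{\beta(e(w))}=\rho(e)\binom{\alpha(w)}{\beta(w)}
\]
for a homomorphism $\rho:\pi_1(X)\to\SL(\mathbb Z)$, and integrating $\omega$ gives \eqref{eq:equiv}. The transpose of $\rho(e)$ is the matrix of the monodromy on homology along the loop defined by $e$.

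Put $A_j=\rho(e_j)$. By Lemma~\ref{lem1} this tuple is $T$-bounded. If the $A_j$ had a common fixed point in $\mathbb Q\cup\{\infty\}$, they would preserve a line in $\mathbb Q^2$, and their transposes would preserve the orthogonal line. By (F4) the bundle would then be reducible. So the tuple is irreducible, and Proposition~\ref{prop1} leaves at most $(4T)^{3n}$ possibilities for its conjugacy class. By (F3) and (F4) this class determines the isotopy class of the bundle.

For a $(0,3)$-bundle with a section, apply the same argument to the tori that doubly cover the fibers. Locally they form the holomorphic family $y^2=\zeta(\zeta-1)(\zeta-\mu)$, where $\mu$ is the cross ratio of the marked points. These local families are identified up to the covering involution, which acts on homology by $-1$. So the pair $(\alpha,\beta)$ is defined on $\tilde X$ up to a common sign, $\varphi$ is still well defined, and \eqref{eq:equiv} holds with $\rho$ taking values in $\PSL(\mathbb Z)$. Any matrices $A_j$ representing the $\rho(e_j)$ form an irreducible $T$-bounded tuple, and the count is unchanged.

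Finally, $T\leq2\exp(\frac\pi2\lambda_2)$ gives $(4T)^3\leq512\exp(\frac32\pi\lambda_2)$.
\end{proof}

\end{document}
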